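\documentclass[12pt]{amsart}
\calclayout
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}_y}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\lep}{{|\log\ep|}}
\newcommand{\uu}{{\mathsf{u}}}
\newcommand{\A}{{\mathsf{A}}}
\newcommand{\RR}{\mathrm{R}_\ep}
\newcommand{\Hc}{H^\ep_{c_1}}
\newcommand{\Hd}{\dot H^1_{\diver=0}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
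\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1. #2.}}

\title[Clearing-out with measurable pinning]{Clearing-out and the first critical field for the three-dimensional Ginzburg--Landau model with measurable pinning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the three-dimensional magnetic Ginzburg--Landau energy with a pinning term that is only measurable and bounded between two positive constants. For every applied field below the first critical field, we prove that the global minimizer is unique up to gauge and that its modulus differs from the pinning profile by at most a power of $\ep$. We bound the first critical field from below by the weighted isoflux prediction minus an explicit Dini-type integral. The loss is $O(1)$ for homogeneous, uniformly H\"older and two-phase materials, with no nondegeneracy condition. Examples show that the order of the loss is optimal in general. In particular, the isoflux prediction can fail at leading order for rough pinning terms.
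\end{abstract}
\maketitle

\section{Introduction}

The equilibrium states of an inhomogeneous superconductor in an applied magnetic field are modeled by the minimizers of
\[
GL_\ep(\uu,\A):=\frac12\int_\Omega\Big(|\nabla_\A\uu|^2+\frac1{2\ep^2}(a_\ep-|\uu|^2)^2\Big)+\frac12\int_{\R^3}|\curl\A-h_\ex H_{0,\ex}|^2 .
\]
Here:
\begin{itemize}
\item $\Omega\subset\R^3$ is bounded, simply connected and of class $C^2$, with outer normal $\nu$.
\item $\uu:\Omega\to\C$ is the order parameter, $\A:\R^3\to\R^3$ is the magnetic potential, and $\nabla_\A=\nabla-i\A$.
\item The pinning term $a_\ep:\Omega\to[b,1]$ is measurable, $b\in(0,1)$ is fixed, and $\ep>0$ is small.
\item $h_\ex\ge0$ is the intensity of the applied field. Its profile $H_{0,\ex}\in L^\infty(\R^3,\R^3)$ is fixed, divergence-free and not identically zero in $\Omega$. We write $H_{0,\ex}=\curl A_{0,\ex}$ with $A_{0,\ex}\in W^{1,6}_{\mathrm{loc}}$ divergence-free.
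\end{itemize}
The energy is minimized over $H^1(\Omega,\C)\times H^1_{\mathrm{loc}}(\R^3,\R^3)$. It is invariant under the gauge transformations $(\uu,\A)\to(\uu e^{i\phi},\A+\nabla\phi)$, and so is the vorticity
\[
\mu(u,A):=\curl J(u,A),\qquad J(u,A):=\ip{iu}{\nabla_Au}+A,
\]
where $\ip z{z'}=\operatorname{Re}(\bar zz')$. Vortices are zeros of the order parameter, and the \emph{first critical field} is
\[
H_{c_1}:=\inf\{h_\ex\ge0:\ \text{some global minimizer has a zero in }\Omega\}.
\]

For $a_\ep\equiv1$, the leading order of this field was identified in \cite{ABM,BJOS}. Rom\'an \cite{RomCMP}, using his $\ep$-level estimates \cite{RomARMA}, proved that minimizers are vortexless up to a distance $O(\log\lep)$ from the leading term. Rom\'an, Sandier and Serfaty reduced the error to $O(1)$ \cite{RSS1} and then expanded $H_{c_1}$ up to $o(1)$ \cite{RSS2}. Both works require a unique nondegenerate optimal vortex curve, which according to the computations in \cite{BLR} may fail already in ellipsoids. The pinned problem was studied in \cite{DR,RomUp,RomMeta} and, most recently, by D\'iaz-Vera, Rom\'an and Yamamoto \cite{DRY}, whose main theorem is our starting point.

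\subsection{The pinning profile and the weighted Meissner state}

Let $\rho_\ep\in C^1(\overline\Omega)$ be the unique positive solution of
\begin{equation}\label{rho}
-\ep^2\Delta\rho_\ep=\rho_\ep(a_\ep-\rho_\ep^2)\ \text{ in }\Omega,\qquad\partial_\nu\rho_\ep=0\ \text{ on }\partial\Omega .
\end{equation}
The weight $w:=\rho_\ep^2$ takes values in $[b,1]$. For a general weight $W$ we define the free energy
\[
F_W(u,A):=\frac12\int_\Omega\Big(W|\nabla_Au|^2+\frac{W^2}{2\ep^2}(1-|u|^2)^2\Big)+\frac12\int_{\R^3}|\curl A|^2,
\]
and we write $F:=F_w$. Let $\Hd$ be the space of divergence-free $A\in L^6(\R^3,\R^3)$ with $\nabla A\in L^2$. The London functional
\[
\mathcal J_W(\phi,A):=\frac12\int_\Omega W|A-\nabla\phi|^2+\frac12\int_{\R^3}|\curl(A-A_{0,\ex})|^2
\]
has a unique minimizer $(\phi_W,A_W)$ with $\phi_W\in H^1(\Omega)$ of zero mean and $A_W-A_{0,\ex}\in\Hd$. For $W=w$ it is denoted $(\phi_\ep^0,A_\ep^0)$. The \emph{fluctuation} of a configuration $(\uu,\A)$ is
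\[
(u,A):=\big(\rho_\ep^{-1}\uu e^{-ih_\ex\phi^0_\ep},\ \A-h_\ex A_\ep^0\big).
\]

Let $B_\ep^0$ be the divergence-free solution of $\curl B^0_\ep=w(A^0_\ep-\nabla\phi^0_\ep)$ with $B_\ep^0\times\nu=0$ on $\partial\Omega$ and zero flux through each component of $\partial\Omega$. For fixed $\ep$ it is continuous in $\overline\Omega$. Let $\mathcal N$ be the set of nonzero normal $1$-currents in $\overline\Omega$ with boundary in $\partial\Omega$, and let $|W\Gamma|$ denote the mass of $\Gamma$ weighted by $W$. The weighted isoflux problem of \cite{DR} predicts that vortices appear near the field $\Hc$ given by
\[
\RR:=\sup_{\Gamma\in\mathcal N}\frac{\ip\Gamma{B_\ep^0}}{|w\Gamma|},\qquad\Hc:=\frac{\lep}{2\RR}.
\]

\subsection{Clearing-out and strong vortexlessness}

A clearing-out theorem deduces the absence of zeros from an energy bound. In dimension three such theorems usually rest on a monotonicity formula \cite{LR,BBO}. A weighted version of that formula is derived in \cite{DRY}, whose main theorem has three hypotheses:
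\begin{itemize}
\item[(H1)] $\|\nabla\rho_\ep\|_{L^\infty}$ is bounded by a power of $\lep$;
\item[(H2)] $a_\ep$ is constant in a boundary layer whose width is a negative power of $\lep$;
\item[(H3)] $\liminf_{\ep\to0}\RR>0$.
\end{itemize}
Under them, \cite[Theorem 1.2]{DRY} states that $\|1-|u|\|_{L^\infty}=o(1)$ for global minimizers if $h_\ex\le\Hc-K_0\log\lep$, and that the free energy and vorticity of the fluctuation are then $o(\ep)$.

We show that clearing-out for global minimizers needs none of these hypotheses and holds in the whole Meissner regime. Roughness of the pinning term does affect the location of $H_{c_1}$, and we find the order by which it can lower it.

\subsection{Main results}

Unless otherwise stated, constants depend only on $\Omega$, $b$ and $H_{0,\ex}$. In particular, they are uniform over all measurable $a_\ep:\Omega\to[b,1]$.

\begin{theorem}[Clearing-out for measurable pinning]\label{thm1}
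There exist $\alpha,\sigma\in(0,1)$ and $C,\ep_0>0$ such that, for $\ep<\ep_0$, we have $H_{c_1}\le C\lep$ and the following holds.
\begin{itemize}
\item[(a)] For every $h_\ex<H_{c_1}$, the global minimizer is unique up to gauge, and its fluctuation satisfies
\begin{equation}\label{rates}
\|1-|u|\|_{L^\infty(\Omega)}\le Ch_\ex^2\ep^{2\alpha},\qquad F(u,A)+\|\mu(u,A)\|_{L^1(\Omega)}\le Ch_\ex^4\ep^{2\alpha}.
\end{equation}
\item[(b)] If $H_{c_1}+\ep^\sigma\le h_\ex\le\ep^{-\sigma}$, every global minimizer has a zero in $\Omega$.
\item[(c)] For each $M>0$ there exist $\eta,\ep_M>0$ such that, if $\ep<\ep_M$ and $h_\ex\le M\lep$, every global minimizer with $F(u,A)\le\eta\lep$ satisfies \eqref{rates}.
\end{itemize}
\end{theorem}

To locate $H_{c_1}$, we measure how the isoflux ratio changes when the weight is replaced by its local minimum $w_r(x):=\min\{w(x'):x'\in\overline\Omega,\ |x'-x|\le r\}$. Set
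\[
\RR(r):=\sup_{\Gamma\in\mathcal N}\frac{\ip\Gamma{B_\ep^0}}{|w_r\Gamma|},\qquad\omega(r):=1-\frac{\RR}{\RR(r)},\qquad D_\ep:=\int_\ep^1\omega(r)\frac{dr}r .
\]
By Lemma~\ref{london} below, $\RR\ge c>0$, so (H3) is automatic. The function $\omega$ is nondecreasing, and
\begin{equation}\label{osc}
0\le\omega(r)\le\sup_{\overline\Omega}\Big(1-\frac{w_r}w\Big)\le1-b .
\end{equation}

\begin{theorem}[Extent of the Meissner regime]\label{thm2}
There exist $K,\ep_0>0$ such that, for $\ep<\ep_0$,
\[
H_{c_1}\ge\Hc-\frac{D_\ep}{2\RR}-K\log(2+D_\ep)\qquad\text{and}\qquad H_{c_1}\ge b\Hc-K .
\]
\end{theorem}

\begin{corollary}\label{cor}
For small $\ep$ the following holds.
\begin{itemize}
\item[(i)] For every $\gamma\in(0,1]$, $H_{c_1}\ge\Hc-K\gamma^{-1}\log\big(2+[\rho_\ep]_{C^{0,\gamma}(\overline\Omega)}\big)$.
\item[(ii)] If $a_\ep=b$ in a fixed smooth open set $U\Subset\Omega$ and $a_\ep=1$ elsewhere, then $H_{c_1}\ge\Hc-K_U$.
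\end{itemize}
\end{corollary}

Item (i), Theorem~\ref{thm1}(a) and Remark~\ref{rem} together contain \cite[Theorem 1.2]{DRY}. For $a_\ep\equiv1$, item (i) gives $H_{c_1}\ge\Hc-K$ for every domain and applied field, a bound obtained in \cite{RSS1,RSS2} under nondegeneracy assumptions. The materials in (ii) do not satisfy (H1).

Our last result shows that a loss of order $D_\ep$ does occur, for every size of $D_\ep$ from a constant to a multiple of $\lep$.

\begin{theorem}[Optimality]\label{thm3}
Given $b\in(0,1)$, there exist a smooth convex $\Omega$, a field $H_{0,\ex}$ and $c,C,n_0,\ep_0>0$ with the following property. For $\ep<\ep_0$ and each integer $n\in[n_0,\lep/2]$, there is a smooth $a_\ep:\overline\Omega\to[b,1]$, constant in a fixed neighborhood of $\partial\Omega$, such that $\RR$ is independent of $\ep$ and $n$, and
\[
\|\nabla\rho_\ep\|_{L^\infty}\le C2^n,\qquad cn\le D_\ep\le Cn,\qquad H_{c_1}\le\Hc-cn .
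\]
\end{theorem}

The choice $n=\lfloor\log\lep\rfloor$ shows that the $\log\lep$ in \cite{DRY} cannot be improved under (H1)--(H3). The choice $n=\lfloor\lep/2\rfloor$ shows that, if (H1) is simply deleted, minimizers may vanish already at a fixed fraction of $\Hc$.

\medskip
The proofs use neither a monotonicity formula nor the $\ep$-level estimates. They have two ingredients. First, we construct an exact vortexless solution and split the energy around it, in the manner of Lassoued and Mironescu \cite{LM}. Unlike the splittings of \cite{RomCMP,DR}, this one has no remainder. (A vortexless branch is constructed differently in \cite{RomMeta}, for larger fields and under a small-BMO condition on $w$.) Second, we decompose the kinetic energy through $t^2/2=\int_0^\infty(t-\lambda)_+\,d\lambda$ and show that each level $\lambda$ separately controls the mollified vorticity, with the sharp constant. This step adapts the ball growth of Jerrard \cite{Jer} and Sandier \cite{San} and the averaging over projections of Hardt, Kinderlehrer and Lin \cite{HKL}. It is related to the Jacobian estimates of \cite{JS,ABO} and the Lorentz space estimates of \cite{ST}.

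Our results concern global minimizers, whereas the monotonicity formula of \cite{DRY} applies to all critical points. We do not claim that the coefficient of $D_\ep$ is optimal. For upper bounds of the form $H_{c_1}\le\Hc+O(\log\lep)$, under further hypotheses, see \cite{RomUp}.

\subsection*{Plan of the paper}
Section~\ref{sec2} fixes notation and recalls known facts. The exact Meissner solution is built in Section~\ref{sec3}, and the vorticity estimates are developed in Section~\ref{sec4}. Sections~\ref{sec5}, \ref{sec6} and \ref{sec7} contain the proofs of the three theorems.

\section{Preliminaries}\label{sec2}

We write $L=\lep$, $h=h_\ex$ and $\|\cdot\|_p$ for $L^p$ norms, and we always take $\ep$ small.

\subsection{Gauge choice and minimizers}
We use the following facts; see \cite[Sections 1 and 2]{DRY} and the references there. The decoupling of \cite{LM} reads
\begin{equation}\label{LM}
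GL_\ep(\rho_\ep u,\A)=E_\ep+\frac12\int_\Omega\Big(w|\nabla_\A u|^2+\frac{w^2}{2\ep^2}(1-|u|^2)^2\Big)+\frac12\int_{\R^3}|\curl\A-hH_{0,\ex}|^2,
\end{equation}
where $E_\ep$ does not depend on $(u,\A)$. A finite-energy configuration is gauge equivalent to one with $\A-hA_{0,\ex}\in\Hd$, and we always work in this gauge. Global minimizers exist and satisfy $|\uu|\le\rho_\ep$. By interior elliptic regularity, $\uu$ is continuous in $\Omega$. For $A\in\Hd$ we have $\|A\|_6\le C\|\nabla A\|_2=C\|\curl A\|_2$.

If $Y\in L^2(\Omega,\R^3)$ is orthogonal to $\nabla H^1(\Omega)$, then $Y=\curl B$ with $B\times\nu=0$ and $\|B\|_{H^1}\le C\|Y\|_2$ \cite{ABDG}. Hence
\begin{equation}\label{pair}
\Big|\int_\Omega\xi\cdot Y\Big|=\Big|\int_\Omega\curl\xi\cdot B\Big|\le C\|\curl\xi\|_2\|Y\|_2\qquad\text{for }\xi\in H^1(\Omega,\R^3).
\end{equation}

\subsection{Energy estimates}
Let $Y^0:=\curl B^0_\ep$ and
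\[
\X:=\{(u,A)\in H^1(\Omega,\C)\times\Hd:\ |u|\le2\},\qquad P(u,A):=\int_\Omega J(u,A)\cdot Y^0 .
\]
Thus $P$ is the usual pairing of $\mu$ with $B^0_\ep$. We drop the argument $(u,A)$ when it is clear. The identity
\[
\partial_kJ_l-\partial_lJ_k=2\ip{i(\nabla_Au)_k}{(\nabla_Au)_l}+(1-|u|^2)(\partial_kA_l-\partial_lA_k)
\]
and the bound $|\nabla u|\le|\nabla_Au|+2|A|$ show that, on $\X$,
\begin{equation}\label{basic}
\|\mu\|_1+\|A\|_6^2+\int_\Omega e_0\le CF,\qquad e_0:=|\nabla u|^2+\ep^{-2}(1-|u|^2)^2 .
\end{equation}
We call a pair in $\X$ \emph{smooth} if $u\in C^\infty(\overline\Omega)$. Smooth pairs are dense in $\X$, and $F$ and $P$ are continuous.

For $\xi\in C^\infty(\overline\Omega,\R^3)$, the field $\curl\xi$ defines a normal current with boundary in $\partial\Omega$. By density,
\begin{equation}\label{iso}
\Big|\int_\Omega\xi\cdot Y^0\Big|\le\RR(r)\int_\Omega w_r|\curl\xi|\qquad\text{for }\xi\in H^1(\Omega,\R^3),\ r\ge0 .
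\end{equation}

\section{Regularity estimates and the exact Meissner solution}\label{sec3}

\subsection{Uniform estimates for the London problem}
For measurable $W:\Omega\to[b/4,1]$, put $Q_W:=A_W-\nabla\phi_W$ and $Y_W:=WQ_W$, so that $Y_w=Y^0$. The Euler--Lagrange equations of $\mathcal J_W$ are
\begin{equation}\label{EL}
\int_\Omega Y_W\cdot\nabla\psi=0,\qquad\int_{\R^3}\curl(A_W-A_{0,\ex})\cdot\curl Z=-\int_\Omega Y_W\cdot Z
\end{equation}
for $\psi\in H^1(\Omega)$ and $Z\in\Hd$. The works \cite{RomMeta,DRY} need $L^p$ bounds on $Y^0$ with $p>3$. For us a Morrey bound suffices, and it holds for every weight.

\begin{lemma}\label{london}
There exist $\alpha\in(0,1)$ and $c,C>0$ such that, for all such weights $W,W'$, we have $\|A_W\|_{W^{1,6}(\Omega)}\le C$ and
\begin{gather}
\int_{\Omega\cap B_r(x)}|Q_W|^2\le Cr^{1+2\alpha}\qquad\text{for }x\in\overline\Omega,\ r>0,\label{morrey}\\
\|Q_W-Q_{W'}\|_2+\|Y_W-Y_{W'}\|_2+\|\curl(A_W-A_{W'})\|_2\le C\|W-W'\|_\infty .\label{stab}
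\end{gather}
Moreover, $\int_\Omega A^0_\ep\cdot Y^0\ge c$ and $\RR\ge c$.
\end{lemma}

\begin{proof}
Comparison with $(0,A_{0,\ex})$ bounds $\|Q_W\|_2$ and $\|\nabla(A_W-A_{0,\ex})\|_2$. By \eqref{EL}, $\Delta(A_W-A_{0,\ex})=Y_W\mathbf 1_\Omega$ in $\R^3$. So $A_W$ is bounded in $W^{1,6}(\Omega)\subset L^\infty(\Omega)$.

The phase solves $\diver(W\nabla\phi_W)=\diver(WA_W)$ with the natural boundary condition. The De Giorgi--Nash estimate \cite[Theorem 8.24]{GT}, applied near $\partial\Omega$ after flattening and even reflection, gives $\|\phi_W\|_{C^{0,\alpha}(\overline\Omega)}\le C$. Testing the equation with $\zeta^2(\phi_W-\phi_W(x))$, where $\zeta$ is a cutoff between $B_r(x)$ and $B_{2r}(x)$, yields \eqref{morrey}.

Subtracting the equations for $W$ and $W'$ gives
\[
\int_\Omega(Y_W-Y_{W'})\cdot(Q_W-Q_{W'})+\|\curl(A_W-A_{W'})\|_2^2=0,
\]
which implies \eqref{stab}.

Finally, fix $\xi\in C_c^\infty(\Omega,\R^3)$ with $\int H_{0,\ex}\cdot\xi=1$. By \eqref{EL}, $\|\curl(A_w-A_{0,\ex})\|_2\le C\|Q_w\|_2$, so
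\[
1=\int Q_w\cdot\curl\xi-\int\curl(A_w-A_{0,\ex})\cdot\xi\le C\|Q_w\|_2 .
\]
Thus $\int A^0_\ep\cdot Y^0=\int w|Q_w|^2\ge c$. Applying \eqref{iso} to $A_\ep^0$ with $r=0$ gives $\RR\ge c$.
\end{proof}

\subsection{A splitting without remainder}

\begin{prop}\label{meissner}
Let $h\le\ep^{-\alpha/2}$. There is $f\in H^1(\Omega)$ with
\begin{equation}\label{fest}
0\le1-f\le Ch^2\ep^{2\alpha},\qquad\int_\Omega|\nabla f|^2+\ep^{-2}(1-f)^2\le Ch^4\ep^{2\alpha},
\end{equation}
with the following property. Let $w_*:=wf^2$, let $\phi_*,A_*,Q_*,Y_*$ be the London quantities for the weight $w_*$, and let $(\uu_*,\A_*):=(\rho_\ep fe^{ih\phi_*},hA_*)$. Then, for all $(v,A)\in\X$,
\begin{equation}\label{split}
GL_\ep(\uu_*v,\A_*+A)=GL_\ep(\uu_*,\A_*)+F_{w_*}(v,A)-h\int_\Omega J(v,A)\cdot Y_* .
\end{equation}
\end{prop}

\begin{proof}
If $h=0$, take $f=1$ and use \eqref{LM}. Assume $h>0$.

\step1{A constrained problem} By the direct method, the functional
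\[
\frac12\int_\Omega\Big(w|\nabla f|^2+\frac{w^2}{2\ep^2}(1-f^2)^2\Big)+h^2\mathcal J_{wf^2}(\phi,A)
\]
has a minimizer $(f,\phi,A)$ under the constraint $\frac12\le f\le1$. Necessarily $(\phi,A)=(\phi_*,A_*)$. Truncation at $1$ does not increase the functional, so $f$ is also minimal among bounded functions $\ge\frac12$. Therefore
\begin{equation}\label{VI}
\int_\Omega w\nabla f\cdot\nabla\varphi+h^2wf|Q_*|^2\varphi-\frac{w^2}{\ep^2}f(1-f^2)\varphi\ge0
\end{equation}
for $0\le\varphi\in H^1\cap L^\infty$. With $p:=1-f$ and $k:=3b^2/(4\ep^2)$, this implies
\begin{equation}\label{sub}
\int_\Omega w\nabla p\cdot\nabla\varphi+kp\varphi\le h^2\int_\Omega|Q_*|^2\varphi .
\end{equation}

\step2{The constraint is inactive} The Neumann heat kernel of $\mathcal L=-\diver(w\nabla\,\cdot\,)$ satisfies
\[
0\le K_t(x,x')\le C\max\{1,t^{-3/2}\}e^{-|x-x'|^2/(Ct)}
\]
with $C=C(\Omega,b)$ \cite[Section 3.2]{Dav}. Summing \eqref{morrey} over dyadic annuli gives $\int_\Omega K_t(x,x')|Q_*(x)|^2dx\le C(1+t^{\alpha-1})$. For $0\le g\in L^\infty$, take $\varphi=(\mathcal L+k)^{-1}g=\int_0^\infty e^{-kt}e^{-t\mathcal L}g\,dt$ in \eqref{sub}. We get
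\[
\int_\Omega pg\le Ch^2\|g\|_1\int_0^\infty e^{-kt}(1+t^{\alpha-1})\,dt\le Ch^2\ep^{2\alpha}\|g\|_1 .
\]
This is the first bound in \eqref{fest}. The second follows by taking $\varphi=p$. In particular $f\ge\frac34$, so \eqref{VI} is an equality for all $\varphi\in H^1\cap L^\infty$.

\step3{The splitting} We have
\begin{align*}
|\nabla_{\A_*+A}(fe^{ih\phi_*}v)|^2&=|v|^2\big(|\nabla f|^2+h^2f^2|Q_*|^2\big)+f\nabla f\cdot\nabla|v|^2\\
&\quad+f^2|\nabla_Av|^2-2hf^2Q_*\cdot\ip{iv}{\nabla_Av},\\
(1-f^2|v|^2)^2&=(1-f^2)^2+2f^2(1-f^2)(1-|v|^2)+f^4(1-|v|^2)^2 .
\end{align*}
Insert these in \eqref{LM}. By \eqref{EL}, the cross term of the magnetic energy equals $-h\int_\Omega Y_*\cdot A$. The difference between the two sides of \eqref{split} is then half the integral in \eqref{VI} with $\varphi=f(|v|^2-1)$, which is zero.
\end{proof}

\section{Clearing-out tools}\label{sec4}

By \eqref{split}, it remains to compare the flux with the free energy. All error terms must be proportional to $F$, since we want to conclude that $F$ vanishes. We begin with a planar inequality.

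\begin{lemma}[Ball growth at one level]\label{planar}
Let $K\subset\R^2$ be a bounded smooth convex open set. Let $\theta$ be a smooth curl-free field on $\overline K$ minus finitely many points $x_i\in K$, with circulation $2\pi d_i\in2\pi\mathbb Z$ around $x_i$. Then, for every $\lambda>0$,
\[
\Big|\oint_{\partial K}\theta\Big|\le2\lambda\int_K(|\theta|-\lambda)_++2\int_{\partial K}(|\theta|-\lambda)_+ .
\]
\end{lemma}

Equality holds for $\theta=x^\perp/|x|^2$ on centered discs of radius at least $1/\lambda$.

\begin{proof}
We may assume $d:=\sum d_i>0$. Put $g=(|\theta|-\lambda)_+$. We construct families of disjoint closed discs covering the $x_i$, starting at time $0$ with the points themselves. The degree of a disc is the sum of the $d_i$ it contains. Discs of positive degree grow at unit speed about their centers, and the others stay fixed. When two discs meet, they are replaced by a disc that contains both and whose radius is the sum of their radii; this is repeated until the discs are disjoint. There are finitely many mergers.

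Let $U_t$ be the union of the growing discs at time $t$, let $n(t)\ge d$ be their total degree, and let $r(t)$ be the sum of all radii. At most $n(t)$ discs grow, so $r(t)\le\int_0^tn$. By convexity, intersecting a disc with $K$ does not increase its perimeter. Hence, for almost every $t$,
\[
2\pi n(t)=\oint_{\partial(U_t\cap K)}\theta\le2\pi\lambda r(t)+\int_{K\cap\partial U_t}g+\int_{\partial K}g .
\]
The union of all discs increases with $t$, so the circles $\partial U_t$ sweep out disjoint annuli at unit speed. Integrating over $0<t<1/\lambda$, we obtain
\[
\int_Kg+\frac1\lambda\int_{\partial K}g\ge2\pi\int_0^{1/\lambda}\Big(n(t)-\lambda\int_0^tn\Big)dt=2\pi\int_0^{1/\lambda}\lambda t\,n(t)\,dt\ge\frac{\pi d}\lambda .\qedhere
\]
\end{proof}

\subsection{Levels of the energy}
For $(u,A)\in\X$, define
\[
\Theta:=k(u)\ip{iu}{\nabla u},\qquad k(u):=\min\{16,|u|^{-2}\}.
\]
Then $J-\Theta=(1-k(u))\ip{iu}{\nabla_Au}+(1-k(u)|u|^2)A$, and both coefficients are bounded by $C|1-|u|^2|$. Thus
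\begin{equation}\label{JTheta}
\|J-\Theta\|_1\le C\ep F .
\end{equation}

Now let $(u,A)$ be smooth. Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[\frac56,\infty)$. For $y\in\C$ with $|y|<\frac14$, set
\[
u^y:=u-\chi(|u|)y,\qquad\Theta^y:=\im(\nabla u^y/u^y),
\]
and let $\E$ denote the average over this disc. The map $u^y$ vanishes exactly where $u=y$, and $|\Theta^y|\le C|\nabla u|/|u-y|$. We have
\begin{equation}\label{avg}
\E|\Theta^y|\le C|\nabla u|,\qquad\E\Theta^y=\Theta .
\end{equation}
Indeed, where $|u|>\frac14$ the identity is the mean value property of the holomorphic function $y\mapsto\nabla u^y/u^y$. Where $|u|\le\frac14$ it follows from
\begin{equation}\label{cauchy}
\int_{|y|<s}\frac{dy}{z-y}=\pi\bar z\qquad\text{for }|z|\le s,
\end{equation}
in which $dy$ is the area element. We define
\[
g_\lambda:=\E\big(|\Theta^y-A|-\lambda\big)_+ .
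\]

\begin{lemma}[Decomposition of the energy]\label{levels}
There is $c_0\in(0,1)$ such that, with $\Lambda:=c_0/\ep$, every smooth pair satisfies
\[
\int_0^\Lambda\Big(1-\frac\lambda\Lambda\Big)\int_\Omega wg_\lambda\,d\lambda+\frac14\|\nabla A\|_2^2\le F .
\]
\end{lemma}

\begin{proof}
Let $G(t):=\int_0^\Lambda(1-\lambda/\Lambda)(t-\lambda)_+\,d\lambda$. Then $G(t)\le\Lambda t/2$, and
\[
G(t)=\frac{t^2}2-\frac{t^3}{6\Lambda}\quad(t\le\Lambda),\qquad G(t)=\frac{\Lambda t}2-\frac{\Lambda^2}6\le\frac{t^2}3\quad(t\ge\Lambda).
\]
Set $e:=\frac12|\nabla_Au|^2+\frac b{4\ep^2}(1-|u|^2)^2$, so that $\int_\Omega we+\frac12\|\nabla A\|_2^2\le F$.

Where $|u|\ge\frac56$, the number $t=|\Theta^y-A|$ does not depend on $y$, and $|\nabla_Au|\ge|u|t$. Hence $e\ge t^2/3$. Minimizing over $|u|^2$ also gives $e\ge t^2/2-\ep^2t^4/(4b)$. If $c_0^2\le2b/3$, these two bounds imply $G(t)\le e$.

Where $|u|<\frac56$ we have $\ep^{-2}\le Ce$, and \eqref{avg} gives
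\[
\E G(|\Theta^y-A|)\le Cc_0\ep^{-1}(|\nabla_Au|+|A|)\le Cc_0(e+|A|^2).
\]
Since $\int_\Omega|A|^2\le C\|\nabla A\|_2^2$, it suffices to take $c_0$ small, multiply by $w$ and integrate.
\end{proof}

Let $\kappa(z)=c\exp(-1/(1-|z|^2))$, $|z|<1$, be the standard mollifier, and $\kappa_\ell=\ell^{-3}\kappa(\cdot/\ell)$. The four kernels in
\[
\mathcal Z:=\{\kappa,\ (1+z_1)\kappa,\ (1+z_2)\kappa,\ (1+z_3)\kappa\}
\]
are log-concave, so their superlevel sets are convex. Let $\Omega_\ell:=\{x\in\Omega:\dist(x,\partial\Omega)>\ell\}$. For $x\in\Omega_\ell$ and $\xi\in L^2(\Omega,\R^3)$, put
\[
\zeta_{x,\ell}:=\ell^{-3}\zeta\Big(\frac{\cdot-x}\ell\Big),\qquad\mathcal M_\ell\xi(x):=\max_{\zeta\in\mathcal Z}\Big|\int\xi\times\nabla\zeta_{x,\ell}\Big| .
\]
The last integral is the distribution $\curl\xi$ applied to $\zeta_{x,\ell}$.

\begin{lemma}[Pointwise vorticity estimates]\label{pointwise}
Let $(u,A)$ be smooth, $1/\lambda\le\ell\le1$ and $x\in\Omega_\ell$. Then
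\begin{align}
|\curl(\kappa_\ell*\Theta)(x)|&\le2\lambda(\kappa_\ell*g_\lambda)(x)+\frac C{\ell^3}\int_{B_\ell(x)}\Big[\Big(\ell+\frac1{\lambda\ell}\Big)\lambda g_\lambda+\ell|\nabla A|^2\Big],\label{sharp}\\
\mathcal M_\ell\Theta(x)&\le\frac C{\ell^3}\int_{B_\ell(x)}\big(\lambda g_\lambda+\lambda^{-2}|A|^4\big).\label{rough}
\end{align}
\end{lemma}

\begin{proof}
Fix $\zeta\in\mathcal Z$, a unit vector $\mathbf e$, a constant vector $\bar A$ and $\lambda'>0$. Let $\Pi$ be a plane orthogonal to $\mathbf e$. Almost every $y$ is a regular value of $u|_\Pi$. For such $y$, the tangential part of $\Theta^y-\bar A$ is curl-free in $\Pi\cap\overline{B_\ell(x)}$ outside a finite set, and its circulations lie in $2\pi\mathbb Z$. So Lemma~\ref{planar} applies on $K_t=\Pi\cap\{\zeta_{x,\ell}>t\}$ for almost every $t>0$. Integrating in $t$ with the coarea formula gives
\[
\Big|\int_\Pi(\Theta^y\times\nabla\zeta_{x,\ell})\cdot\mathbf e\Big|\le2\int_\Pi\big(\lambda'\zeta_{x,\ell}+|\nabla\zeta_{x,\ell}|\big)\big(|\Theta^y-\bar A|-\lambda'\big)_+ .
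\]
We average in $y$, integrate over the planes and maximize over $\mathbf e$:
\[
\Big|\int\Theta\times\nabla\zeta_{x,\ell}\Big|\le2\int\big(\lambda'\zeta_{x,\ell}+|\nabla\zeta_{x,\ell}|\big)\,\E\big(|\Theta^y-\bar A|-\lambda'\big)_+ .
\]
Recall that $\zeta_{x,\ell}\le C\ell^{-3}$ and $|\nabla\zeta_{x,\ell}|\le C\ell^{-4}$.

For \eqref{sharp}, take $\zeta=\kappa$, $\lambda'=(1+\ell)\lambda$, and let $\bar A$ be the mean of $A$ on $B_\ell(x)$. The last factor is then at most $g_\lambda+|A-\bar A|^2/(4\lambda\ell)$, and we use Poincar\'e's inequality. For \eqref{rough}, take $\lambda'=2\lambda$ and $\bar A=0$. The last factor is then at most $g_\lambda+\lambda^{-3}|A|^4$.
\end{proof}

\subsection{Smoothing up to the boundary}
Fix $N\in C_c^\infty(\R^3,\R^3)$ with $N\cdot\nu\le-3$ on $\partial\Omega$. There is $\ell_0\in(0,1)$ such that, for $\ell\le\ell_0$, the map $\Psi_\ell(x):=x+\ell N(x)$ is a diffeomorphism and $B_{2\ell}(\Psi_\ell(x))\Subset\Omega$ for all $x\in\overline\Omega$. For $\xi\in L^2(\Omega,\R^3)$, consider the pullback
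\[
T_\ell\xi:=(D\Psi_\ell)^T(\kappa_\ell*\xi)\circ\Psi_\ell\in C^\infty(\overline\Omega,\R^3).
\]
Then $T_\ell\xi\to\xi$ in $L^2$ as $\ell\to0$, and
\begin{equation}\label{curlT}
|\curl T_\ell\xi|\le(1+C\ell)\,|\curl(\kappa_\ell*\xi)|\circ\Psi_\ell .
\end{equation}

\begin{lemma}\label{smooth}
Let $Y=Y_W$ be as in Lemma~\ref{london}, $\xi\in L^2(\Omega,\R^3)$ and $\ell\le\ell_0$.
\begin{itemize}
\item[(i)] $|\int_\Omega T_\ell\xi\cdot Y|\le C\ell^{\alpha-1}\|\xi\|_1$.
\item[(ii)] If $m\ge0$ and $\mathcal M_\ell\xi(x)\le\ell^{-3}\int_{B_\ell(x)}m$ in $\Omega_\ell$, then $|\frac d{d\ell}\int_\Omega T_\ell\xi\cdot Y|\le C\ell^{\alpha-1}\|m\|_1$.
\item[(iii)] $|\int_\Omega(\xi-T_\ell\xi)\cdot Y|\le C\ell^\alpha\|\curl\xi\|_1$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{morrey}, $\int_{\Omega\cap B_r}|Y|\le Cr^{2+\alpha}$. Fubini's theorem then gives, for $m\ge0$,
\begin{equation}\label{fub}
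\int_\Omega|Y(x)|\,\ell^{-3}\int_{B_\ell(\Psi_\ell(x))}m\ dx\le C\ell^{\alpha-1}\|m\|_1 ,
\end{equation}
which proves (i). For smooth $\xi$ and $\Phi(x)=\Psi_\ell(x)+\ell z$, we have
\[
\partial_\ell\big[(D\Phi)^T\xi\circ\Phi\big]=\nabla\big[(N+z)\cdot\xi\circ\Phi\big]+(D\Psi_\ell)^T\big[(\curl\xi)\circ\Phi\times(N+z)\big].
\]
Integrate against $\kappa(z)\,dz$; the resulting identity extends to $\xi\in L^2$ by density. Since $z_k\kappa=(1+z_k)\kappa-\kappa$, it shows that $\partial_\ell T_\ell\xi$ is a gradient plus a field bounded by $C(\mathcal M_\ell\xi)\circ\Psi_\ell$. The gradient is orthogonal to $Y$, so \eqref{fub} gives (ii). Integrating (ii) from $0$ to $\ell$ with $m=C|\curl\xi|$ gives (iii).
\end{proof}

\begin{lemma}\label{approx}
Let $(u,A)\in\X$, $\ep\le\ell\le\ell_0$ and $P_\ell:=\int_\Omega T_\ell\Theta\cdot Y^0$. Then
\begin{equation}\label{P1}
|P-P_\ell|\le C\ell^\alpha F .
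\end{equation}
If moreover $(u,A)$ is smooth and $F\le\ep^{-1/2}$, then
\begin{equation}\label{P2}
|P-P_\ell|\le C\ell^{\alpha/2}\frac FL,\qquad\int_{\Omega_{\sqrt\ep}}|\curl(\kappa_{\sqrt\ep}*\Theta)|\le C\frac FL .
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{smooth}(iii) to $J$ and Lemma~\ref{smooth}(i) to $J-\Theta$. With \eqref{basic} and \eqref{JTheta}, this gives \eqref{P1}. It also gives the first bound in \eqref{P2} when $\ell\le\sqrt\ep$.

By Lemma~\ref{levels}, some $\lambda\in[\ep^{-1/2},\Lambda/2]$ satisfies $\lambda\int_\Omega g_\lambda\le CF/L$. For this $\lambda$, the function $m=\lambda g_\lambda+\lambda^{-2}|A|^4$ satisfies
\[
\|m\|_{L^1(\Omega)}\le CF/L+C\ep F^2\le CF/L,
\]
and \eqref{rough} holds for all $\ell\in[\sqrt\ep,\ell_0]$. The case $\ell=\sqrt\ep$ gives the second bound in \eqref{P2}. Integrating Lemma~\ref{smooth}(ii) from $\sqrt\ep$ to $\ell$ completes the proof of the first.
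\end{proof}

\subsection{Configurations with small flux}

\begin{prop}\label{small}
Let $(u,A)\in\X$.
\begin{itemize}
\item[(i)] If $|u|$ is bounded away from zero on each compact subset of $\Omega$, then $|P|\le C\ep^{\alpha/10}F$.
\item[(ii)] For each $\delta>0$ there exist $\eta,\ep_\delta>0$ such that $|P|\le\delta F/L$ whenever $\ep<\ep_\delta$ and $F\le\eta L$.
\end{itemize}
\end{prop}

\begin{proof}
Let $2\sqrt\ep\le\ell\le\ell_0$, let $x\in\Psi_\ell(\overline\Omega)$, and let $\mathbf e$ be a unit vector. For $(r,s)\in S:=(0,\ell)\times(-\ell,\ell)$, let $\gamma=\gamma(r,s)$ be the circle with radius $r$, center $x+s\mathbf e$ and axis $\mathbf e$. Set $d_\xi(r,s):=\frac1{2\pi}\oint_\gamma\xi$, so that $\|d_\xi\|_{L^1(S)}\le\|\xi\|_1$. Since $\kappa$ is radial,
\[
\mathbf e\cdot\curl(\kappa_\ell*\Theta)(x)=-2\pi\int_Sd_\Theta\,\partial_r\kappa_{x,\ell}\,dr\,ds .
\]
By \eqref{pair} and \eqref{curlT}, it follows that
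\begin{equation}\label{Pd}
|P_\ell|\le C\ell^{-4}\sup_{x,\mathbf e}\|d_\Theta\|_{L^1(S)} .
\end{equation}

\step1{Good and bad circles} For almost every $(r,s)$ we have $u\in H^1(\gamma)$. Call $\gamma$ good if $|u|\ge\frac14$ on $\gamma$. In that case $d_\Theta$ is the winding number of $u$ along $\gamma$. On the other circles we claim that
\[
|d_\Theta|\le\int_\gamma|\nabla u|\le C\sqrt\ep\int_\gamma e_0 .
\]
If $|u|\le\frac12$ on all of $\gamma$, then $|\nabla u|\le C\ep e_0$ there. Otherwise $|u|$ takes both values $\frac14$ and $\frac12$, so $\int_\gamma e_0\ge\frac2\ep\int_\gamma|1-|u|^2||\nabla u|\ge c/\ep$. The claim then follows from $\int_\gamma|\nabla u|\le C(\int_\gamma e_0)^{1/2}$. By \eqref{basic}, the bad circles contribute at most $C\sqrt\ep F$ to $\|d_\Theta\|_{L^1(S)}$.

\step2{Proof of (i)} Here $u/|u|\in H^1(B_{2\ell}(x),\mathbb S^1)$, so $\im(\nabla u/u)$ is curl-free in this ball and is the gradient of an $H^1$ function. Almost all winding numbers therefore vanish. By \eqref{P1} and \eqref{Pd}, $|P|\le C(\ell^\alpha+\ell^{-4}\sqrt\ep)F$. Take $\ell=\ep^{1/10}$.

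\step3{Proof of (ii)} Suppose first that $(u,A)$ is smooth and $F\le2L$. Let $\xi:=\kappa_{\sqrt\ep}*\Theta$. Stokes' theorem on the surfaces swept by translating the circles gives
\[
\|d_{\kappa_{\sqrt\ep}*J}-d_J\|_{L^1(S)}\le\sqrt\ep\,\|\mu\|_1 .
\]
Together with \eqref{JTheta} and Step~1, this yields
\[
\|d_\xi-d_\Theta\|_{L^1(S)}+\|\dist(d_\xi,\mathbb Z)\|_{L^1(S)}\le C\sqrt\ep F .
\]
The function $d_\xi$ vanishes at $r=0$, and $|\nabla d_\xi|\le\int_\gamma|\curl\xi|$ by Stokes' theorem. The scale-invariant Sobolev inequality on $S$ and \eqref{P2} give
\[
\|d_\xi\|_{L^2(S)}\le C\|\nabla d_\xi\|_{L^1(S)}\le CF/L .
\]
Every real $t$ satisfies $|t|\le\dist(t,\mathbb Z)+2t^2$. Hence $\|d_\Theta\|_{L^1(S)}\le C\sqrt\ep F+C(F/L)^2$, and by \eqref{P2} and \eqref{Pd},
\[
|P|\le C\Big(\ell^{\alpha/2}+\ell^{-4}\Big(\sqrt\ep L+\frac FL\Big)\Big)\frac FL .
\]
By density this holds for every pair with $F\le L$. Choose $\ell$ small, and then $\eta$ and $\ep_\delta$.
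\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{sec5}

Define
\[
H^*:=\inf\{F(u,A)/P(u,A):(u,A)\in\X,\ P(u,A)>0\}.
\]
Along with the theorem, we prove that
\begin{equation}\label{Hstar}
|H_{c_1}-H^*|\le\ep^\sigma/2,\qquad\sigma:=\alpha^2/40 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm1}]
There are five steps.

\step1{The bound $H^*\le CL$} By Lemma~\ref{london}, some component $a=(A^0_\ep)_k$ satisfies $\int_\Omega aY^0_k\ge c$. Let $\Phi:=a+ix_k$ and $s:=1+\|\Phi\|_\infty\le C$. For $y\in\C$ with $|y|<s$, let
\[
v^y:=\frac{\Phi-y}{\max\{|\Phi-y|,\ep\}},\qquad\text{so that}\qquad F(v^y,0)\le C\int_\Omega\frac{1+|\nabla\Phi|^2}{\max\{|\Phi-y|,\ep\}^2}.
\]
The average of $F(v^y,0)$ over $|y|<s$ is thus at most $CL$. In the average of $J(v^y,0)$, the disc $|y-\Phi|<\ep$ contributes zero by oddness, with or without the truncation. By \eqref{cauchy}, this average equals
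\[
s^{-2}\im(\bar\Phi\nabla\Phi)=s^{-2}\big(2a\nabla x_k-\nabla(ax_k)\big).
\]
So the average of $P(v^y,0)$ is $2s^{-2}\int_\Omega aY_k^0\ge c$, and $H^*\le CL$.

\step2{Reduction to $F-hP$} Let $h\le\ep^{-\sigma}$ and $(v,A')\in\X$. In Steps 2--4, $F$, $P$ and $J$ are evaluated at $(v,A')$ unless indicated. By \eqref{fest} and \eqref{stab},
\[
\|w_*-w\|_\infty+\|Y_*-Y^0\|_2\le C\ep^\alpha .
\]
In particular $|F_{w_*}-F|\le C\ep^\alpha F$. By \eqref{curlT} and \eqref{basic}, $\|\curl T_\ell J\|_2\le C\ell^{-3/2}F$. We apply Lemma~\ref{smooth}(iii) to $Y_*$ and to $Y^0$, and \eqref{pair} to their difference. With $\ell=\ep^{\alpha/3}$ this gives
\[
\Big|\int_\Omega J\cdot(Y_*-Y^0)\Big|\le C(\ell^\alpha+\ell^{-3/2}\ep^\alpha)F\le C\ep^{4\sigma}F .
\]
Therefore \eqref{split} becomes
\begin{equation}\label{key}
GL_\ep(\uu_*v,\A_*+A')-GL_\ep(\uu_*,\A_*)=\big(1+O(\ep^{3\sigma})\big)F-hP .
\end{equation}
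A global minimizer has the form $(\uu_*v,\A_*+A')$ with $(v,A')\in\X$, because $|v|\le1/f\le2$. For it, the left side of \eqref{key} is nonpositive. If $F=0$, then $A'=0$ and $v$ is a unimodular constant, so the minimizer is gauge equivalent to $(\uu_*,\A_*)$.

\step3{Proof of \eqref{Hstar} and (b)} If a minimizer has no zero, then $h|P|\le F/2$ by Proposition~\ref{small}(i), and \eqref{key} forces $F=0$. Thus, for $h\le\ep^{-\sigma}$, the only possible minimizer without zeros is $(\uu_*,\A_*)$, up to gauge.

If $h\le H^*-\ep^\sigma/2$, then $F-hP\ge(1-h/H^*)F\ge c\ep^\sigma F/L$ on $\X$. By \eqref{key}, every minimizer has $F=0$, and hence no zero.

If $H^*+\ep^\sigma/2\le h\le\ep^{-\sigma}$, choose $(v,A')$ with $0<F\le(H^*+\ep^\sigma/4)P$. Then $F-hP\le-c\ep^\sigma F/L$, so \eqref{key} is negative. Thus $(\uu_*,\A_*)$ is not a minimizer, and every minimizer has a zero. This proves \eqref{Hstar}, the bound $H_{c_1}\le CL$, and (b).

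\step4{Proof of (a)} For $h<H_{c_1}$ no minimizer has a zero, so by Step~3 all of them are gauge equivalent to $(\uu_*,\A_*)$. The fluctuation of this configuration is
\[
(u_*,A_*')=\big(fe^{ih(\phi_*-\phi^0_\ep)},\ h(A_*-A^0_\ep)\big),
\]
and $|\nabla_{A_*'}u_*|^2=|\nabla f|^2+h^2f^2|Q_*-Q_w|^2$. By \eqref{fest} and \eqref{stab},
\[
F(u_*,A_*')\le Ch^4\ep^{2\alpha}+Ch^6\ep^{4\alpha}\le Ch^4\ep^{2\alpha}.
\]
With \eqref{fest} and \eqref{basic}, this shows that $(u_*,A_*')$ satisfies \eqref{rates} whenever $h\le\ep^{-\sigma}$.

\step5{Proof of (c)} The fluctuation of the minimizer is $(u,A)=(u_*v,A_*'+A')$. We have
\[
\nabla_Au=u_*\nabla_{A'}v+v\nabla_{A_*'}u_*,\qquad1-|u|^2=f^2(1-|v|^2)+1-f^2 .
\]
Hence $F(v,A')\le CF(u,A)+CF(u_*,A_*')\le C\eta L+1$. For $\eta$ and $\ep$ small, Proposition~\ref{small}(ii) with $\delta=1/(2M)$ gives $h|P(v,A')|\le F(v,A')/2$. By \eqref{key}, $F(v,A')=0$, and Step~4 applies.
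\end{proof}

\begin{remark}\label{rem}
The energy bound improves when $Y^0$ is more integrable. By the splitting of \cite[Proposition 1.1]{DR}, the fluctuation of a minimizer satisfies
\[
F-hP\le\frac{h^2}2\int_\Omega\frac{|Y^0|^2}w(1-|u|^2)\le Ch^2\ep\|Y^0\|_4^2\,F^{1/2}.
\]
For $h<H_{c_1}$, Proposition~\ref{small}(i) then gives $F+\|\mu\|_1\le Ch^4\ep^2\|Y^0\|_4^4$. Under \textup{(H1)}, $\|Y^0\|_\infty$ is at most a power of $L$ \cite[proof of Proposition 3.1]{DRY}. So the $o(\ep)$ bounds of \cite[Theorem 1.2]{DRY} hold for all $h<H_{c_1}$.
\end{remark}

\section{Proof of Theorem~\ref{thm2}}\label{sec6}

We use \eqref{sharp} at every level $\lambda$, with a smoothing scale slightly larger than $1/\lambda$.

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $\lambda_1$ be a large constant and $C_1:=1+\|N\|_\infty$. For $\lambda\in[\lambda_1,\Lambda]$ put
\[
\ell=\ell(\lambda):=\frac{\log^2\lambda}\lambda\in[\ep,\ell_0],\qquad\delta:=\frac1{\lambda\ell}=\frac1{\log^2\lambda}\ge\ell,
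\]
and let $I:=\int_{\lambda_1}^\Lambda\omega(C_1\ell)\,d\lambda/\lambda$. We claim that every pair in $\X$ with $P>0$ satisfies
\begin{equation}\label{main}
(L-I-C)\,P\le\Big(2\RR+\frac CL\Big)F .
\end{equation}
By density we may assume that the pair is smooth. If $F>\ep^{-1/2}$, then $P\le C\|J\|_2\le C\sqrt F\le C\ep^{1/4}F$ and \eqref{main} is clear. So assume $F\le\ep^{-1/2}$.

\step1{One level} For $x\in\Omega$ we have $w_{C_1\ell}(x)\le w$ on $B_\ell(\Psi_\ell(x))$. The Jacobian of $\Psi_\ell$ is $1+O(\ell)$. Thus \eqref{iso}, \eqref{curlT} and \eqref{sharp} give
\[
|P_\ell|\le\RR(C_1\ell)\Big((1+C\delta)\,2\lambda\int_\Omega wg_\lambda+C\ell\|\nabla A\|_2^2\Big).
\]
Using \eqref{P2} and the definition of $\omega$, we deduce
\[
\frac{1-\omega(C_1\ell)}{1+C\delta}\,P\le2\RR\Big(\lambda\int_\Omega wg_\lambda+C\ell\|\nabla A\|_2^2\Big)+C\ell^{\alpha/2}\frac FL .
\]

\step2{Summation over the levels} Multiply by $(1-\lambda/\Lambda)/\lambda$ and integrate over $[\lambda_1,\Lambda]$. The functions $\delta$, $\ell$ and $\ell^{\alpha/2}$ are integrable at infinity for $d\lambda/\lambda$. The coefficient of $P$ is therefore at least
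\[
\int_{\lambda_1}^\Lambda\Big(1-\omega(C_1\ell)-C\delta-\frac\lambda\Lambda\Big)\frac{d\lambda}\lambda\ge L-I-C .
\]
The constants in Step~1 do not depend on $\lambda_1$, so we can fix $\lambda_1$ with $C\int_{\lambda_1}^\infty\ell\,d\lambda/\lambda\le\frac14$. By Lemma~\ref{levels}, the right side then integrates to at most $2\RR F+CF/L$. This proves \eqref{main}. Since $\RR\ge c$, it follows from \eqref{main} and \eqref{Hstar} that
\[
H_{c_1}\ge\frac{L-I}{2\RR}-C .
\]

\step3{Estimate of $I$} By \eqref{osc}, $I\le(1-b)L$, which gives the second assertion. For the first, let $t=\log\lambda$ and $\tau=-\log(C_1\ell)=t-2\log t-\log C_1$. For $\lambda_1$ large we have $t/2\le\tau\le L$, and $dt=d\tau+2\,dt/t$. Monotonicity of $\omega$ gives $\tau\,\omega(e^{-\tau})\le D_\ep$. Hence
\[
I=\int\omega(e^{-\tau})\,dt\le D_\ep+\int_1^\infty\min\Big\{1,\frac{2D_\ep}t\Big\}\frac{2\,dt}t\le D_\ep+C\log(2+D_\ep).\qedhere
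\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By \eqref{osc}, $\omega(r)\le\min\{1,C[\rho_\ep]_{C^{0,\gamma}}r^\gamma\}$. So $D_\ep\le C\gamma^{-1}\log(2+[\rho_\ep]_{C^{0,\gamma}})$, which proves (i).

For (ii), constants may depend on $U$. We need two facts. First, $B^0_\ep$ is bounded in $C^{0,\alpha}_{\mathrm{loc}}(\Omega)$. Indeed, the bound $\int_{\Omega\cap B_r}|Y^0|\le Cr^{2+\alpha}$ makes the Biot--Savart field $\curl(-\Delta)^{-1}(Y^0\mathbf 1_\Omega)$ bounded in $C^{0,\alpha}$, and its difference with $B^0_\ep$ is harmonic and bounded in $L^2(\Omega)$.

Second, by \eqref{rho}, $q=|\rho_\ep-\sqrt{a_\ep}|$ satisfies $-\ep^2\Delta q+bq\le0$ on each side of $\partial U$, with the Neumann condition on $\partial\Omega$. Compare $q$ with $e^{-cd/\ep}$, where $d$ is the distance to $\partial U$, smoothly truncated at a small constant. This gives $|w-a_\ep|\le Cr$ wherever $\dist(\cdot,\partial U)\ge r\ge\sqrt\ep$.

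Now fix $V\in C_c^\infty(\Omega,\R^3)$ whose inward normal component on $\partial U$ is at least $4$. For small $r\ge\sqrt\ep$, the diffeomorphism $\Phi=\mathrm{id}+rV$ sends the $2r$-neighborhood of $U$ into $\{x\in U:\dist(x,\partial U)\ge r\}$. Outside that neighborhood $w_r\ge1-Cr$. In both cases $w\circ\Phi\le w_r+Cr$. For $\Gamma\in\mathcal N$ we therefore have
\[
\ip\Gamma{B^0_\ep}\le\ip{\Phi_\#\Gamma}{B^0_\ep}+Cr^\alpha|\Gamma|\le\big((1+Cr)\RR+Cr^\alpha\big)|w_r\Gamma| .
\]
By monotonicity, $\omega(r)\le C\max\{r,\sqrt\ep\}^\alpha$ for all $r\le1$. Thus $D_\ep\le C$.
\end{proof}

\section{Proof of Theorem~\ref{thm3}}\label{sec7}

We use cylindrical coordinates $(r,\vartheta,x_3)$ and write $\nabla'=(\partial_1,\partial_2)$. A weight $|\nabla\psi|$, with $\psi-x_3$ compactly supported, offers no shortcut to a vertical line. The next lemma shows that it can nevertheless lower the energy of the current circulating around the line.

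\begin{lemma}\label{cell}
Let $\mathcal C:=\{1<r<2,\ 0<x_3<1\}$. There exist $\psi_1,\theta_1\in C_c^\infty(\mathcal C)$ such that, for all small $\tau>0$,
\[
\int_{\mathcal C}|e_3+\tau\nabla\psi_1|\,|\nabla\vartheta+\tau\nabla\theta_1|^2<\int_{\mathcal C}|\nabla\vartheta|^2 .
\]
\end{lemma}

\begin{proof}
Expand the left side in $\tau$. The linear term is $\int r^{-2}\partial_3\psi_1+2\nabla\vartheta\cdot\nabla\theta_1$, which vanishes after integration by parts. The coefficient of $\tau^2$ is
\[
\mathcal Q=\int_{\mathcal C}\frac{|\nabla'\psi_1|^2}{2r^2}+2\,\partial_3\psi_1\,\nabla\vartheta\cdot\nabla\theta_1+|\nabla\theta_1|^2 .
\]
We test with plane waves, as for the Legendre--Hadamard condition. Let $\psi_1=j^{-1}\zeta\sin(j(x_2+2x_3))$ and $\theta_1=-\psi_1/4$, with $\zeta\in C_c^\infty(\mathcal C)$. As $j\to\infty$,
\[
\mathcal Q\to\frac12\int_{\mathcal C}\zeta^2\Big(\frac1{2r^2}-\partial_2\vartheta+\frac5{16}\Big).
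\]
At the point $x=(\frac32,0,\frac12)$ the bracket equals $\frac29-\frac23+\frac5{16}=-\frac{19}{144}$. So $\mathcal Q<0$ if $\zeta\not\equiv0$ is supported near that point and $j$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Let $w_0:=(1+b)/2$.

\step1{The domain and the field} Take a smooth bounded convex $\Omega$ with
\[
\{r<1,\ 0<x_3<1\}\subset\Omega\subset\{0<x_3<1\}.
\]
Let $\beta$ be smooth and nonincreasing, with $\beta=1$ on $[0,\frac12]$ and $\beta=0$ on $[\frac34,\infty)$. Put $B:=\beta(r)e_3$ and $X:=\curl B=-\beta'(r)e_\vartheta$. Then $\diver B=0$, $B\times\nu=0$ on $\partial\Omega$, and $X\mathbf 1_\Omega$ is divergence-free. Define
\[
A_{0,\ex}:=c_1\big(X/w_0+(-\Delta)^{-1}(X\mathbf 1_\Omega)\big),
\]
where $c_1>0$ may be chosen so that $\|H_{0,\ex}\|_\infty=1$. For any weight $w$ equal to $w_0$ on $\{r\ge\frac12\}$, the pair $(0,c_1X/w_0)$ solves \eqref{EL}. Hence $Y^0=c_1X$ and $B_\ep^0=c_1B$. The minimum of $\mathcal J_w$ is positive, so $H_{0,\ex}\not\equiv0$ in $\Omega$.

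\step2{The pinning term} Fix $\tau$ as in Lemma~\ref{cell}, so small that $b<w_0|e_3+\tau\nabla\psi_1|<1$. Let $\gamma_0>0$ be the difference between the two integrals in that lemma. The cells
\[
2^{-k}(\mathcal C+me_3),\qquad2\le k\le n+1,\quad2^{k-2}\le m<3\cdot2^{k-2},
\]
are disjoint and lie in $\{\ep<r<\frac12,\ \frac14<x_3<\frac34\}$. Summing over these $(k,m)$, set
\[
\psi:=x_3+\tau\sum2^{-k}\psi_1(2^kx-me_3),\qquad\theta:=\vartheta+\tau\sum\theta_1(2^kx-me_3),
\]
and define
\[
\rho:=(w_0|\nabla\psi|)^{1/2},\qquad a_\ep:=\rho^2-\ep^2\Delta\rho/\rho .
\]
We have $|\nabla\rho|\le C2^n$ and $\ep^2|\Delta\rho|\le C\ep^24^n\le C\ep$. So $a_\ep$ takes values in $[b,1]$, and it equals $w_0$ outside the cells. By construction $\rho$ solves \eqref{rho}, hence $\rho_\ep=\rho$. By \eqref{osc}, $\omega(s)\le\min\{1,C2^ns\}$, and so $D_\ep\le Cn$.

\step3{The isoflux ratio} We have $\psi-x_3\in C_c^\infty(\Omega)$ and $|B+\nabla(\psi-x_3)|\le|\nabla\psi|=w/w_0$. Therefore, for $\Gamma\in\mathcal N$,
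\[
\ip\Gamma{B_\ep^0}=c_1\ip\Gamma{B+\nabla(\psi-x_3)}\le\frac{c_1}{w_0}|w\Gamma| ,
\]
with equality for the axis $\{r=0\}$. Thus $\RR=c_1/w_0$ and $\Hc=w_0L/(2c_1)$.

\step4{A test configuration} Let $u:=\min\{1,r/\ep\}e^{i\theta}$. On the support of $X$ we have $J(u,0)=e_\vartheta/r$, so $P(u,0)=2\pi c_1$. For $\tau=0$ the free energy would be $\pi w_0L+O(1)$. By scaling, each cell of generation $k$ lowers it by $\frac12w_0\gamma_02^{-k}$, and there are $2^{k-1}$ such cells. Hence
\[
F(u,0)\le\pi w_0L-\tfrac14w_0\gamma_0n+C .
\]
By \eqref{Hstar}, $H_{c_1}\le F(u,0)/P(u,0)+1\le\Hc-cn$ for $n\ge n_0$. Comparing with Theorem~\ref{thm2}, and adjusting $c$ and $n_0$, we also get $D_\ep\ge cn$.
\end{proof}

\end{document}
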